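\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sd}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathbf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[An algebraic proof of pluriharmonicity]{An algebraic proof of
pluriharmonicity for the Hua system on symmetric irreducible Siegel
domains of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Buraczewski, Damek, Hulanicki, Penney and Trojan proved that,
on a symmetric irreducible Siegel domain of type II, the solutions of
the Hua system with $H^2$ growth are pluriharmonic. Buraczewski later
removed the growth condition. We give a short proof of both results,
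based on Casimir eigenvalues and one commutation identity. It is local,
and uses neither boundary values nor the classification of symmetric
domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sd\subset\mathbb C^m$ be a symmetric irreducible Siegel domain,
endowed with its Bergman metric. Our purpose is to explain, by a short
computation in an enveloping algebra, why the Hua system has only
pluriharmonic solutions when $\sd$ is of type II, that is, not of tube
type.

We take the system in the form given to it in \cite{BBDHPT}. Write
$\nabla$ for the Riemannian connection and
$R(Z,W)=[\nabla_Z,\nabla_W]-\nabla_{[Z,W]}$ for its curvature, acting
on $T^{1,0}(\sd)$. For vector fields $Z,W$ of type $(1,0)$, put
\[
 \Delta(Z,W)F=(Z\overline W-\nabla_Z\overline W)F .
\]
This is the Hessian of $F$ evaluated at $(Z,\overline W)$. Its
components are $\partial_{z_i}\partial_{\bar z_j}F$, so its vanishing
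means that $F$ is pluriharmonic. The Hua system, also called the
Hua--Wallach system, is
\begin{equation}\label{hua}
 \HH F=\sum_{i,j}\bigl(\Delta(E_i,E_j)F\bigr)\,R(\overline E_i,E_j),
\end{equation}
where $E_1,\dots,E_m$ is any orthonormal frame of $T^{1,0}(\sd)$. The
solutions of $\HH F=0$ are said to be $\HH$-harmonic. The trace of
$\HH$ is a nonzero multiple of the Laplace--Beltrami operator, so
nothing is lost by considering smooth functions only.

The system originates in the work of L.~K. Hua \cite{Hua} on the
classical domains. On tube domains, K.~Johnson and A.~Kor\'anyi
\cite{JK} identified its solutions with the Poisson--Szeg\"o integrals
of hyperfunctions. This description fails in type II, and N.~Berline
and M.~Vergne \cite{BV} asked what replaces it. The main theorem of
A.~Bonami, D.~Buraczewski, E.~Damek, A.~Hulanicki, R.~Penney and
B.~Trojan \cite{BBDHPT} states that, in type II, an $\HH$-harmonic
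function on $\sd$ is pluriharmonic as soon as
\begin{equation}\tag{$H^2$}
 \sup_{z\in\sd}\int_{N(\Phi)}|F(uz)|^2\,du<\infty ,
\end{equation}
$N(\Phi)$ being the nilpotent group of translations along the Shilov
boundary. D.~Buraczewski \cite{Bu} then obtained the same conclusion
without $(H^2)$. Both results are contained in the case $\cO=\sd$ of
the following statement.

\medskip
\noindent{\bf Main Theorem.} {\it Let $\cO$ be an open subset of a
symmetric irreducible Siegel domain of type II. Every $\HH$-harmonic
function $F:\cO\to\mathbb C$ is pluriharmonic.}
\medskip

Our contribution lies in the proof. The argument of \cite{BBDHPT}
combines the theory of Poisson boundaries of solvable groups, the Hua
equations on tube domains, Fourier analysis on $N(\Phi)$, and a
pluriharmonicity criterion from \cite{DHMP}. That of \cite{Bu} is also
a long analytic one. None of these tools appears below. Besides
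textbook Lie theory we need two classical structure theorems, due to
Moore and to Schmid. They are stated in subsection 2.1, and neither
involves a differential equation.

The idea is to pass through equations of higher order. Let $r$ be the
rank of $\sd$. For $k=1,\dots,r$ there is a space $\cP_k$ of
antiholomorphic derivatives of order $k$, which for matrix domains is
spanned by the $k\times k$ minors. Pluriharmonicity says that $\cP_1$
annihilates $\partial F$. In Section 3 we show that, on any irreducible
symmetric domain, the Hua system forces $\cP_r$ to annihilate
$\partial F$. In Section 4 we descend from $\cP_k$ to $\cP_{k-1}$ by
cross-differentiating in two directions. The hypothesis of type II
serves only to make these two directions distinct.

The individual devices are familiar. Curvature operators of Hermitian
symmetric spaces were diagonalized in terms of roots by A.~Borel
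\cite{Bo}. Comparing Casimir eigenvalues on a tensor product with the
tangent space is usual in the theory of unitary highest weight modules
(see \cite{EHW}), and the lowering relation in Lemma \ref{lower}
belongs to the known structure of scalar generalized Verma modules
(\cite{W}, \cite{FK}); we prove the little that we need. For the study
of Hua type systems through ideals of the enveloping algebra, see
\cite{OS}.

We point out that we use all the equations in $\HH F=0$, which is the
hypothesis of the main theorem of \cite{BBDHPT}. Theorem 4.1 of that
paper shows in addition that, under $(H^2)$, a certain subsystem of
$r+1$ equations is enough. We do not discuss this subsystem.

\section{The Hua--Wallach system and the enveloping algebra}

\subsection{Preliminaries on irreducible symmetric domains}
Our references for the background are \cite{He}, Chapters IV and VIII,
and \cite{Kn}, Chapters V and IX. For the moment $\sd$ may be of either
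type.

Write $\sd=G/K$, where $G$ is the identity component of the group of
biholomorphisms and $K$ is the stabilizer of a point $o$. Let $\fg$ and
$\fk$ be the \emph{complexified} Lie algebras, and $B$ the Killing form
of $\fg$. Then
\[
 \fg=\fp^-\oplus\fk\oplus\fp^+,\qquad [\fp^+,\fp^-]\subset\fk,
\]
where $\fp^+\simeq T^{1,0}_o$ and $\fp^-\simeq T^{0,1}_o$ are abelian
subalgebras and irreducible $\fk$-modules, in duality under $B$. Since
$\fp^+$ is abelian, the Jacobi identity gives
\begin{equation}\label{sym}
 [[Y,X],X']=[[Y,X'],X],\qquad X,X'\in\fp^+,\ Y\in\fp^- .
\end{equation}
Since $\fp^-$ is abelian, the symmetric algebra $S(\fp^-)$ is a
subalgebra of the enveloping algebra $U(\fg)$. For a monomial
$p=Y_1\cdots Y_d$ in $S(\fp^-)$, we write $p^{(i)}$ for $p$ with the
factor $Y_i$ omitted, and $p^{(ij)}$ for $p$ with $Y_i$ and $Y_j$
omitted.

Fix a maximal torus of $K$. It determines a Cartan subalgebra of both
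$\fk$ and $\fg$, and $B$ induces a scalar product $\la\ ,\ \ra$ on the
real span of the roots. Choose a positive system
$\Sigma_c\cup\Sigma_n$, where $\Sigma_c$ is a positive system for $\fk$
and $\Sigma_n$ is the set of roots of $\fp^+$. Let $\rho$ and $\rho_c$
be the half sums of $\Sigma_c\cup\Sigma_n$ and of $\Sigma_c$, and let
$X_\beta$ be a root vector for the root $\beta$.

The highest weight of $\fp^+$ is the highest root $\theta$ of $\fg$.
Thus, for $\beta\in\Sigma_n$,
\begin{equation}\label{top}
 |\beta|\le|\theta|,\quad\text{and $\theta-\beta$ is a (possibly empty)
 sum of roots in $\Sigma_c$.}
\end{equation}
The lowest weight $\gamma_1$ of $\fp^+$ is the only simple root in
$\Sigma_n$. Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's sequence:
$\gamma_{j+1}$ is the lowest root in $\Sigma_n$ strongly orthogonal to
$\gamma_1,\dots,\gamma_j$. The two theorems that we quote are the
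following.

\medskip
\noindent{\bf (A)} (Moore \cite{M}; see \cite{KW} for the relation with
Siegel domains.) {\it The $\gamma_j$ are mutually orthogonal and have
the same length. The orthogonal projection of a root in $\Sigma_n$ onto
their span has the form $\frac12(\gamma_i+\gamma_j)$, $i\le j$, or
$\frac12\gamma_i$. The second form occurs if and only if $\sd$ is not
of tube type.}

\medskip
\noindent{\bf (B)} (Schmid \cite{S}.) {\it Under the adjoint action of
$\fk$, the space $S(\fp^-)$ is the direct sum, with multiplicity one,
of the irreducible modules with highest weights
$-(m_1\gamma_1+\dots+m_r\gamma_r)$, where $m_1\ge\dots\ge m_r\ge0$ are
integers.}

\medskip
For $k=1,\dots,r$, put $\mu_k=\gamma_1+\dots+\gamma_k$. We denote by
$\cP_k\subset S(\fp^-)$ the irreducible submodule with highest weight
$-\mu_k$, and by $p_k$ a highest weight vector in it. In particular
$\cP_1=\fp^-$. By (A),
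\begin{equation}\label{pos}
 \la\beta,\mu_k\ra\ge0\quad\text{and}\quad\la\beta,\mu_r\ra>0
 \qquad\text{for all }\beta\in\Sigma_n .
\end{equation}

\begin{lem}\label{nontube}
If $\sd$ is of type II, then $\theta$ is none of
$\gamma_1,\dots,\gamma_r$.
\end{lem}

\begin{proof}
By (A), some $\beta\in\Sigma_n$ satisfies
$\la\beta,\mu_r\ra=\frac12|\gamma_1|^2$. Being a highest weight,
$-\mu_r$ is dominant for $\Sigma_c$, so \eqref{top} gives
$\la\theta,\mu_r\ra\le\frac12|\gamma_1|^2$. On the other hand,
$\la\gamma_j,\mu_r\ra=|\gamma_1|^2$ for every $j$.
\end{proof}

\subsection{The Hua--Wallach system on the group}
Let $F$ be smooth on an open set $\cO\subset\sd$. Its \emph{lift} is
the function $f(g)=F(g\cdot o)$ on
$\widetilde\cO=\{g\in G: g\cdot o\in\cO\}$. The algebra $U(\fg)$ acts
on $C^\infty(\widetilde\cO)$ by left-invariant differential operators,
and
\[
 Af=0\qquad\text{for all }A\in\fk .
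\]
For real $\xi\in\fp^+\oplus\fp^-$, the curve $g\exp(t\xi)\cdot o$ is a
geodesic, so the Hessian of $F$ at $(g_*\xi,g_*\xi)$ equals
$\xi^2f(g)$. Polarizing, and using $[Z,\overline W]f=0$, we get
\begin{equation}\label{hess}
 \Delta(g_*Z,g_*W)F=(\overline WZf)(g),\qquad Z,W\in\fp^+ .
\end{equation}
Hence
\begin{equation}\label{plh}
 F\text{ is pluriharmonic}\quad\Longleftrightarrow\quad
 \cP_1\,\fp^+f=0 .
\end{equation}
Here and below, $\cP_k\,\fp^+f=0$ means that $pXf$ vanishes identically
for all $p\in\cP_k$ and $X\in\fp^+$.

Fix a basis $(A_a)$ of $\fk$ with $B(A_a,A_b)=\delta_{ab}$. We shall
use the Hua--Wallach system in the following form.

\begin{lem}\label{hualem}
If $\HH F=0$, then
\begin{equation}\label{huacas}
 \sum_a[A_a,p]\,[A_a,X]\,f=0
 \qquad\text{for all }p\in S(\fp^-),\ X\in\fp^+ .
\end{equation}
\end{lem}

\begin{proof}
At $o$, the metric is a positive multiple of $B$, and the curvature is
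$R(\xi,\eta)=-\ad[\xi,\eta]$. Take a basis $(E_i)$ of $\fp^+$ with
$B(E_i,\overline E_j)=\delta_{ij}$. Up to a common factor, $(g_*E_i)$
is an orthonormal frame at $g\cdot o$. By \eqref{hua}, \eqref{hess} and
the $G$-invariance of $R$, the equation $\HH F=0$ reads
\begin{equation}\label{huagroup}
 \sum_{i,j}(\overline E_jE_if)\,[[\overline E_i,E_j],X]=0,
 \qquad X\in\fp^+ .
\end{equation}
Let $Y\in\fp^-$. Invariance of $B$ gives
\[
 [A_a,Y]=\sum_jB(A_a,[Y,E_j])\,\overline E_j,\qquad
 [A_a,X]=\sum_iB(A_a,[X,\overline E_i])\,E_i .
\]
So the coefficient of $\overline E_jE_i$ in $\sum_a[A_a,Y][A_a,X]$ is
\[
 B([Y,E_j],[X,\overline E_i])=B(Y,[[\overline E_i,X],E_j])
 =B(Y,[[\overline E_i,E_j],X]),
\]
where we used \eqref{sym}. Applying $B(Y,\cdot)$ to \eqref{huagroup}
therefore yields \eqref{huacas} for $p=Y$. The general case follows,
because $[A_a,p]=\sum_ip^{(i)}[A_a,Y_i]$ for $p=Y_1\cdots Y_d$.
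\end{proof}

\subsection{Induction procedure}
We now describe how to pass from $p_k$ to $p_{k-1}$. Let $X\in\fp^+$
and $p=Y_1\cdots Y_d\in S(\fp^-)$. In the product $Xp$, move $X$ to the
right, and then do the same with each $[X,Y_i]\in\fk$. This gives
\begin{equation}\label{comm}
 Xp=pX+\sum_ip^{(i)}[X,Y_i]+D_Xp
\end{equation}
in $U(\fg)$, where
\[
 D_Xp=\sum_{i<j}p^{(ij)}\,[[X,Y_i],Y_j]\ \in S(\fp^-).
\]
The Poincar\'e--Birkhoff--Witt theorem identifies $S(\fp^-)$ with the
$\fg$-module
\[
 M=U(\fg)/U(\fg)(\fk+\fp^+).
\]
On $M$, the algebra $\fk$ acts by the adjoint action and, by
\eqref{comm}, $X\in\fp^+$ acts by $D_X$. In particular, $D_X$ is a well
defined linear operator on $S(\fp^-)$. We abbreviate $D_{X_\beta}$ to
$D_\beta$.

\begin{lem}\label{lower}
Let $2\le k\le r$. Then $D_{\gamma_k}p_k=c_kp_{k-1}$ with $c_k\ne0$. If
$\sd$ is of type II, then also $D_\theta p_k=0$.
\end{lem}

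\begin{proof}
The module $M$ is generated by a highest weight vector of weight $0$,
so the Casimir operator of $\fg$ vanishes on $M$. If all $D_\beta p_k$,
$\beta\in\Sigma_n$, were zero, then $p_k$ would be a highest weight
vector for $\fg$, and its Casimir eigenvalue would be
\[
 \la-\mu_k,-\mu_k+2\rho\ra
 =\sum_{j=1}^k\bigl(|\gamma_j|^2-2\la\gamma_j,\rho\ra\bigr).
\]
For a positive root $\gamma$, the number $2\la\gamma,\rho\ra/|\gamma|^2$
is the height of its coroot. It is at least $1$, with equality only if
$\gamma$ is simple. As $\gamma_2$ is not simple, the sum is negative, a
contradiction.

We may therefore choose $\beta\in\Sigma_n$ of maximal height such that
$q=D_\beta p_k\neq0$. For $\alpha\in\Sigma_c$,
\[
 [X_\alpha,q]=D_{[X_\alpha,X_\beta]}\,p_k+D_\beta[X_\alpha,p_k]=0 .
\]
Thus $q$ is a highest weight vector for $\fk$, of weight $\beta-\mu_k$.
By (B), $\mu_k-\beta=\sum m_j\gamma_j$ with integers
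$m_1\ge\dots\ge m_r\ge0$. In particular $\beta$ is an integer
combination of the $\gamma_j$, so $\beta=\gamma_i$ for some $i$, by
(A). The inequalities on the $m_j$ then force $i=k$. Hence $q$ has
weight $-\mu_{k-1}$, and it is a multiple of $p_{k-1}$ by multiplicity
one.

In type II we have $\theta\ne\gamma_k$ by Lemma \ref{nontube}. So
$\theta$ has greater height than $\beta=\gamma_k$, and $D_\theta p_k=0$
by the choice of $\beta$.
\end{proof}

\section{Casimir operators}

This section contains everything that we draw from the equation
$\HH F=0$. The result holds for domains of both types.

\begin{thm}\label{cas}
Let $f$ be the lift of an $\HH$-harmonic function. Then
\begin{itemize}
\item[(i)] $\cP_r\,\fp^+f=0$;
\item[(ii)] for $1\le k\le r$, the single equation $p_kX_\theta f=0$
implies $\cP_k\,\fp^+f=0$.
\end{itemize}
\end{thm}

\begin{proof}
Consider the linear map
\[
 T:\cP_k\otimes\fp^+\to C^\infty(\widetilde\cO),\qquad
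 T(p\otimes X)=pXf .
\]
It is a homomorphism of $\fk$-modules, since $ApXf=[A,pX]f$ for
$A\in\fk$. Lemma \ref{hualem} says that
\[
 T\circ C=0,\qquad\text{where }C=\sum_a\ad A_a\otimes\ad A_a .
\]

The module $\cP_k\otimes\fp^+$ is a direct sum of irreducible ones. As
in any tensor product, the highest weight of a summand is the highest
weight of the first factor plus a weight of the second. So it equals
$\beta-\mu_k$ for some $\beta\in\Sigma_n$. The value $\beta=\theta$
occurs exactly once, for the summand generated by $p_k\otimes X_\theta$.

The Casimir operator $\sum_aA_a^2$ of $\fk$ acts on an irreducible
module of highest weight $\lambda$ by
$\omega(\lambda)=\la\lambda,\lambda+2\rho_c\ra$. Expanding
$\sum_a(\ad A_a\otimes1+1\otimes\ad A_a)^2$, we see that $-2C$ acts on
a summand of highest weight $\beta-\mu_k$ by the scalar
\begin{multline*}
 \omega(-\mu_k)+\omega(\theta)-\omega(\beta-\mu_k)\\
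 =2\la\beta,\mu_k\ra+\bigl(|\theta|^2-|\beta|^2\bigr)
 +2\la\theta-\beta,\rho_c\ra .
\end{multline*}
Whenever this scalar is nonzero, $T$ vanishes on the summand. By
\eqref{pos} and \eqref{top}, the three terms on the right are
nonnegative. If $k=r$, the first is positive for every $\beta$, which
proves (i). For any $k$, the third is positive unless $\beta=\theta$.
So $T$ vanishes on all summands except possibly the one generated by
$p_k\otimes X_\theta$, which proves (ii).
\end{proof}

\section{The proof of pluriharmonicity}

In view of \eqref{plh}, the Main Theorem is the case $k=1$ of the next
result.

\begin{thm}\label{fin}
Suppose that $\sd$ is of type II, and let $f$ be the lift of an
$\HH$-harmonic function on $\cO$. Then $\cP_k\,\fp^+f=0$ for
$k=1,\dots,r$.
\end{thm}

The cross-differentiation announced in the introduction is the
following identity.

\begin{lem}\label{cross}
Let $f$ be the lift of any smooth function. For $p\in S(\fp^-)$ and
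$X,X'\in\fp^+$,
\[
 X(pX'f)-X'(pXf)=(D_Xp)X'f-(D_{X'}p)Xf .
\]
\end{lem}

\begin{proof}
We may take $p=Y_1\cdots Y_d$. Apply \eqref{comm} to $X'f$. Since
$[X,Y_i]$ belongs to $\fk$, it annihilates $f$, and we obtain
\[
 XpX'f=pXX'f+\sum_ip^{(i)}\,[[X,Y_i],X']f+(D_Xp)X'f .
\]
The first term on the right is symmetric in $X,X'$ because $\fp^+$ is
abelian, and the second by \eqref{sym}. Exchange $X$ and $X'$ and
subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
We use descending induction on $k$. The case $k=r$ is Theorem
\ref{cas}\,(i). Let $k\ge2$, and assume that $\cP_k\,\fp^+f=0$. Then
$p_kX_\theta f$ and $p_kX_{\gamma_k}f$ vanish identically, so Lemmas
\ref{cross} and \ref{lower} give
\begin{align*}
 0&=X_{\gamma_k}(p_kX_\theta f)-X_\theta(p_kX_{\gamma_k}f)\\
  &=(D_{\gamma_k}p_k)X_\theta f-(D_\theta p_k)X_{\gamma_k}f
   =c_k\,p_{k-1}X_\theta f ,
\end{align*}
with $c_k\ne0$. By Theorem \ref{cas}\,(ii), $\cP_{k-1}\,\fp^+f=0$. This
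proves Theorem \ref{fin}, and with it the Main Theorem.
\end{proof}

\end{document}
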